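# Which large powers of a space are D-separable?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bella, Matveev and Spadaro proved that $X^{2^{d(X)}}$ is not D-separable for any Tychonoff space $X$ with at least two points. We decide, in ZFC, whether $X^\kappa$ is D-separable for every Hausdorff $X$ and every $\kappa>d(X)$. In particular, $2^{d(X)}$ can be replaced by the optimal exponent $d(X)^+$, yet every space has arbitrarily large D-separable powers. The Cantor cube $2^{\beth_\omega}$ refutes their conjecture that compact D-separable spaces have σ-disjoint π-bases.

## 1. Introduction

All spaces are Hausdorff, and the density $d(X)$ is at least $\omega$ by convention. A *cellular family* is a family of pairwise disjoint nonempty open sets.

A space is *d-separable* if it has a dense σ-discrete subspace. It is *D-separable* if for every sequence $(D_n)_{n<\omega}$ of dense sets there are discrete $F_n\subseteq D_n$ with dense union. It is *DH⁺-separable* if Two has a winning strategy in the following game. In inning $n$, One plays a dense set $D_n$ and Two plays a discrete $F_n\subseteq D_n$. Two wins if each nonempty open set meets all but finitely many $F_n$.

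DH⁺-separability implies D-separability, which implies that every dense subspace is d-separable.

### Previous results

Juhász and Szentmiklóssy [4] proved that $X^{d(X)}$ is always d-separable. The theorem of Bella, Matveev and Spadaro [1] that we improve is the contrasting statement:

> If $X$ is Tychonoff and $|X|\ge2$, then $X^{2^{d(X)}}$ is not D-separable.

They also showed that $D(\lambda)^\kappa$ is D-separable for $\kappa\le\lambda$, where $D(\lambda)$ is the discrete space of size $\lambda$. They asked whether all sufficiently large powers of a space fail to be D-separable, and whether a non-D-separable space can have a D-separable square. They conjectured that a compact space is D-separable if and only if it has a σ-disjoint π-base.

The main later work I know is by Soukup, Soukup and Spadaro [9]. As I recall it, they use Moore's L-space [5] to show that $2^{\omega_1}$ is not D-separable, and they obtain consistency results about its dense subspaces. More generally, for regular $\lambda$, the colourings of Moore and Shelah give dense non-d-separable subspaces of $2^{\lambda^+}$ (compare [4]). I regard those cases as known. I know of no earlier classification of the exponents, even for $X=2$. This account is from memory, as I could not consult the literature.

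### New results

**Main Theorem.** *Let $|X|\ge 2$ and $\kappa>d(X)$. The following are equivalent.*

1. *$X^\kappa$ is D-separable.*
2. *$X^\kappa$ is DH⁺-separable.*
3. *$\kappa$ is a strong limit cardinal and $X^\omega$ has a cellular family of size $\operatorname{cf}\kappa$.*

*If $\kappa$ is not a strong limit, then $X^\kappa$ even has a dense subspace that is not d-separable.*

The theorem of [1] is the instance $\kappa=2^{d(X)}$.

**Corollary.** *Let $|X|\geq2$.*

* (a) *$X^{d(X)^+}$ is not D-separable. For each value of the density, $d(X)^+$ is the least exponent that works for all spaces of that density.*
* (b) *$X^\kappa$ is DH⁺-separable for a proper class of cardinals $\kappa$.*
* (c) *If $X$ is separable and $\kappa>\omega$, then $X^\kappa$ is D-separable if and only if $\kappa$ is a strong limit of countable cofinality.*
* (d) *The compact group $2^{\beth_\omega}$ is DH⁺-separable and has no σ-disjoint π-base.*

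Part (b) answers the question on large powers negatively for every $X$, and (d) refutes the conjecture. Section 7 answers the question on squares with a compact ZFC example.

## 2. Quoted results

A *box* in a product is a nonempty basic open set $B=\prod B_\xi$. Its *support* is the finite set $\operatorname{supp}B$ of coordinates at which $B_\xi$ is not the whole factor. We identify $\mathcal P(T)$ with the Cantor cube $2^T$.

We use the Δ-system lemma and the following standard facts (see [3]).

* **(F1)** A product of at most $2^\lambda$ spaces of density at most $\lambda$ has density at most $\lambda$.
* **(F2)** $|Y|\le 2^{2^{d(Y)}}$ for every space $Y$.
* **(F3)** If $\theta$ is regular and uncountable and a product has a cellular family of size $\theta$, then so does some finite subproduct.
* **(F4)** (Erdős–Rado) $(2^{2^\nu})^+\to(\nu^+)^3_\nu$ for infinite $\nu$.
* **(F5)** Discrete subsets of a space without isolated points are nowhere dense.
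* **(F6)** If a continuous image of $Y$ has a discrete subspace of size $\mu$, then so does $Y$.

We also use three deeper theorems of ZFC.

**(M)** (Moore [5, §5].) There is $c:[\omega_1]^2\to2$ with the following property. Let $1\le k<\omega$, let $\mathcal A$ be an uncountable family of pairwise disjoint $k$-element subsets of $\omega_1$, let $B\subseteq\omega_1$ be uncountable, and let $\chi:k\to2$. Then there are $\{\xi_0<\dots<\xi_{k-1}\}\in\mathcal A$ and $\beta\in B$ above $\xi_{k-1}$ with $c(\xi_l,\beta)=\chi(l)$ for all $l<k$.

**(S1)** (Shelah [7, Ch. III], [8]; see also [6].) If $\lambda$ is regular and uncountable, there is $c:[\lambda^+]^2\to\lambda$ with the following property. For each $\gamma<\lambda$, every family of $\lambda^+$ pairwise disjoint nonempty finite subsets of $\lambda^+$ has members $a,b$ such that $\max a<\min b$ and $c$ is constantly $\gamma$ on $a\times b$.

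**(S2)** (Shelah [7, Ch. II].) If $\lambda$ is singular and $\theta=\operatorname{cf}\lambda$, there are a strictly increasing sequence $(\lambda_i)_{i<\theta}$ of regular cardinals above $\theta$, cofinal in $\lambda$, and a sequence $(f_\beta)_{\beta<\lambda^+}$ that is increasing and cofinal in $(\prod_i\lambda_i,<^*)$. Here $f<^*g$ means that $f(i)<g(i)$ for all sufficiently large $i<\theta$.

## 3. Exponents that are not strong limits

The combinatorial core of this case is the following lemma. It is important that it holds for singular $\lambda$ too.

**Lemma 1.** *For every infinite $\lambda$ there are sets $A_\beta\subseteq\beta$ $(\beta<\lambda^+)$ with the following property. Whenever $a_\alpha$ $(\alpha<\lambda^+)$ are pairwise disjoint finite subsets of $\lambda^+$ and $\beta_\alpha\in a_\alpha$:*

* (i) *there are $\alpha\ne\alpha'$ with $A_{\beta_{\alpha'}}\cap a_\alpha=A_{\beta_\alpha}\cap a_\alpha$;*
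* (ii) *there are $\alpha\ne\alpha'$ with $a_\alpha\subseteq A_{\beta_{\alpha'}}$.*

**Proof.** For regular $\lambda$ we prove more: given any $u_\alpha\subseteq a_\alpha$, there are $\alpha\neq\alpha'$ with $A_{\beta_{\alpha'}}\cap a_\alpha=u_\alpha$.

*Case 1: $\lambda=\omega$.* Take $c$ from (M) and put $A_\beta=\{\xi<\beta:c(\xi,\beta)=1\}$. Thin out the family so that all $a_\alpha$ have the same size and $u_\alpha$ always occupies the same positions in $a_\alpha$. Apply (M) to this pattern, with $B$ the set of remaining $\beta_\alpha$. We obtain $\beta_{\alpha'}>\max a_\alpha$ with $A_{\beta_{\alpha'}}\cap a_\alpha=u_\alpha$. In particular $\alpha'\ne\alpha$.

*Case 2: $\lambda$ is regular and uncountable.* We use a standard decoding device, which I know from Shelah's work. Take $c$ from (S1). By (F1), let $\{H_\gamma:\gamma<\lambda\}$ be dense in $\mathcal P(\lambda^+)$. Put
$$A_\beta=\{\xi<\beta:\xi\in H_{c(\xi,\beta)}\}.$$
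There is a single $\gamma$ such that $H_\gamma\cap a_\alpha=u_\alpha$ for $\lambda^+$ many $\alpha$. Among these, choose $\alpha,\alpha'$ with $\max a_\alpha<\min a_{\alpha'}$ and $c$ constantly $\gamma$ on $a_\alpha\times a_{\alpha'}$. Then $A_{\beta_{\alpha'}}\cap a_\alpha=u_\alpha$.

*Case 3: $\lambda$ is singular.* Take $\theta$, $(\lambda_i)$ and $(f_\beta)$ from (S2). The cube $\mathcal P(\theta)$ has $\theta$ clopen subsets. List them as $(K_j)_{j<\theta}$, each appearing unboundedly often. Define
$$b(\xi,\beta)=\{i<\theta:f_\xi(i)>f_\beta(i)\},$$
$$\Phi=\{b\subseteq\theta: b\text{ has a largest element } j,\text{ and } b\in K_j\},$$
$$A_\beta=\{\xi<\lambda^+:b(\xi,\beta)\in\Phi\}.$$
If $\xi\ge\beta$, then $b(\xi,\beta)$ is empty or unbounded in $\theta$. Hence $A_\beta\subseteq\beta$.

The next claim is Shelah's argument for obtaining colourings from scales.

**Claim.** *For any $(a_\alpha,\beta_\alpha)_{\alpha<\lambda^+}$ as in the lemma and all sufficiently large $j<\theta$, there are $\alpha\ne\alpha'$ such that $\max b(\xi,\beta_{\alpha'})=j$ for every $\xi\in a_\alpha$.*

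*Proof of the claim.* Put $g_\alpha(i)=\min_{\xi\in a_\alpha}f_\xi(i)$. This function eventually agrees with $f_{\min a_\alpha}$, so the $g_\alpha$ are $<^*$-cofinal. It follows that there is $j_0$ such that $\{g_\alpha(j):\alpha<\lambda^+\}$ is unbounded in $\lambda_j$ for every $j\ge j_0$. Otherwise, bounds at unboundedly many coordinates would give a function that no $g_\alpha$ dominates.

For $j\ge j_0$ choose $M_j\subseteq\lambda^+$ of size $\lambda_j$ such that $\{g_\alpha(j):\alpha\in M_j\}$ is unbounded in $\lambda_j$. Put
$$h(i)=\sup\{f_\xi(i):\xi\in a_\alpha,\ \alpha\in M_j,\ j_0\le j<i\}.$$
This is a supremum of fewer than $\lambda_i$ ordinals below $\lambda_i$, so $h(i)<\lambda_i$. Choose $\alpha'$ and $j_1\ge j_0$ such that $h(i)<f_{\beta_{\alpha'}}(i)$ for all $i\ge j_1$.

Given $j\ge j_1$, choose $\alpha\in M_j$ with $g_\alpha(j)>f_{\beta_{\alpha'}}(j)$. For $\xi\in a_\alpha$ we then have $j\in b(\xi,\beta_{\alpha'})$, while $f_\xi(i)\le h(i)<f_{\beta_{\alpha'}}(i)$ for all $i>j$. Finally, $\alpha\ne\alpha'$ because $b(\beta_\alpha,\beta_\alpha)=\emptyset$. This proves the claim.

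For (ii), apply the claim with a large $j$ such that $K_j=\mathcal P(\theta)$.

For (i), note that disjoint finite subsets of $\mathcal P(\theta)$ can be separated by a clopen set. So for each $\alpha$ there is a clopen $K^\alpha$ such that
$$b(\xi,\beta_\alpha)\in K^\alpha\iff b(\xi,\beta_\alpha)\in\Phi\qquad(\xi\in a_\alpha).$$
Membership in $K^\alpha$ depends only on a finite set $s_\alpha\subseteq\theta$ of coordinates. There are at most $\lambda$ possible triples $(K^\alpha,s_\alpha,f_{\beta_\alpha}{\restriction}s_\alpha)$. After thinning out, we may assume that they all equal one triple $(K,s,t)$. Then
$$b(\xi,\beta_\alpha)\cap s=b(\xi,\beta_{\alpha'})\cap s\quad\text{for all }\xi,\alpha,\alpha'.$$
Apply the claim to the thinned family, with a large $j$ such that $K_j=K$. For the resulting $\alpha\neq\alpha'$ and every $\xi\in a_\alpha$,
$$\xi\in A_{\beta_{\alpha'}}\iff b(\xi,\beta_{\alpha'})\in K\iff b(\xi,\beta_\alpha)\in K\iff \xi\in A_{\beta_\alpha}.\qquad\blacksquare$$

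**Lemma 2.** *For every infinite $\lambda$ there are a set $T$ of size $\lambda^+$ and a family $\mathcal L\subseteq[T]^{\le\lambda}$ such that every finite subset of $T$ is contained in a member of $\mathcal L$, and $\mathcal L\subseteq 2^T$ has no discrete subspace of size $\lambda^+$.*

**Proof.** Take the sets $A_\beta$ from Lemma 1. Suppose that distinct sets $A_{\beta_\alpha}$ $(\alpha<\lambda^+)$ form a discrete subspace of $\mathcal P(\lambda^+)$. Choose finite sets $s_\alpha\ni\beta_\alpha$ such that
$$A_{\beta_{\alpha'}}\cap s_\alpha\ne A_{\beta_\alpha}\cap s_\alpha\quad\text{whenever }\alpha'\ne\alpha.$$
Thin out so that the $s_\alpha$ form a Δ-system with root $r$, no $\beta_\alpha$ is in $r$, and $A_{\beta_\alpha}\cap r$ is constant. Then (i), applied to $a_\alpha=s_\alpha\setminus r$, gives a contradiction. So $\{A_\beta:\beta<\lambda^+\}$ has no discrete subspace of size $\lambda^+$.

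Call a finite subset of $\lambda^+$ *bad* if it is contained in no $A_\beta$. By (ii), a maximal disjoint family of bad sets has size at most $\lambda$. Let $T$ be the complement of its union. Then $|T|=\lambda^+$, and $T$ has no bad subset. By (F6), the family $\mathcal L=\{A_\beta\cap T:\beta<\lambda^+\}$ is as required. ∎

**Proposition 3.** *If $|X|\ge2$ and $d(X)\le\lambda<\kappa\le2^\lambda$, then $X^\kappa$ has a dense subspace that is not d-separable.*

**Proof.** Take $T$ and $\mathcal L$ from Lemma 2, with $T\subseteq\kappa$. Fix $p\in X$. By (F1), fix a dense $E\subseteq X^\kappa$ with $|E|\le\lambda$. For $e\in E$ and $A\in\mathcal L$ define
$$e_A(\xi)=\begin{cases}p&\text{if }\xi\in T\setminus A,\\ e(\xi)&\text{otherwise.}\end{cases}$$
Let $D=\{e_A:e\in E,\ A\in\mathcal L\}$.

*$D$ is dense.* Given a box $B$, choose $e\in E\cap B$ and $A\in\mathcal L$ containing $T\cap\operatorname{supp}B$. Then $e_A\in B$.

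*Discrete subsets of $D$ have size at most $\lambda$.* For fixed $e$, the map $A\mapsto e_A$ is continuous, since each coordinate of $e_A$ depends on at most one coordinate of $A$. Thus $D$ is a union of at most $\lambda$ continuous images of $\mathcal L$. By (F6), a discrete set meets each of them in at most $\lambda$ points.

*No subset of $D$ of size at most $\lambda$ is dense.* The union of at most $\lambda$ members of $\mathcal L$ omits some $\xi\in T$. All the corresponding points $e_A$ lie in the proper closed subset $\{x:x(\xi)=p\}$ of $X^\kappa$.

Hence no σ-discrete subset of $D$ is dense. ∎

## 4. Strong limit exponents: the obstruction

As in [1], we reserve a coordinate to defeat each possible selection. There are too many selections to list, so we list dense open sets avoiding them, as in the construction of a Luzin set.

**Proposition 4.** *Let $\kappa$ be an uncountable strong limit and let $P=\prod_{\xi<\kappa}X_\xi$, where $2\le|X_\xi|<\kappa$. If $P$ has no cellular family of size $\theta=\operatorname{cf}\kappa$, then $P$ is not D-separable.*

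**Proof.** Since $P$ has an infinite cellular family, $\theta>\omega$. Each factor has fewer than $\kappa$ open sets, so there are $\kappa$ boxes. Also $\kappa^{<\theta}=\kappa$, because sequences in $\kappa$ of length less than $\theta$ are bounded and $\kappa$ is a strong limit.

Let $S$ be the set of all sequences $(\mathcal C_n)_{n<\omega}$ in which each $\mathcal C_n$ is a cellular family of boxes with dense union. Each $\mathcal C_n$ has size less than $\theta$, so $|S|\le\kappa$. For $s\in S$, the union of the supports of all boxes occurring in $s$ has size less than $\theta$, so it is bounded in $\kappa$. By a recursion of length at most $\kappa$, choose distinct ordinals $\xi(s)<\kappa$ such that all these supports are contained in $\xi(s)$.

If $\xi=\xi(s)$ and $s=(\mathcal C_n)_n$, put $G_{\xi,n}=\bigcup\mathcal C_n$. For all other $\xi$, put $G_{\xi,n}=P$. In either case, $G_{\xi,n}$ is dense and is a union of boxes with supports contained in $\xi$.

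Fix $p\in P$ and define
$$D_n=\{x\in P:\ x\in G_{\xi,n}\text{ for every $\xi$ such that }x(\xi)\ne p(\xi)\}.$$

*Each $D_n$ is dense.* Fix $n$. Call a box $B$ *good* if $B\subseteq G_{\xi,n}$ for all $\xi\in\operatorname{supp}B$. We show by induction on $\gamma\le\kappa$ that every box supported in $\gamma$ contains a good box supported in $\gamma$.

The case $\gamma=0$ is trivial, and limit stages follow because supports are finite. Let $\gamma=\xi+1$. Write the given box as $B^-\cap\pi_\xi^{-1}(U)$, where $B^-$ is supported in $\xi$ and $U\subseteq X_\xi$ is nonempty and open. The set $B^-\cap G_{\xi,n}$ contains a box supported in $\xi$. By induction it contains a good box $C$ supported in $\xi$. Then $C\cap\pi_\xi^{-1}(U)$ is a good box, which completes the induction.

A good box contains a point that agrees with $p$ outside its support, and such a point belongs to $D_n$. So $D_n$ is dense.

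*No selection is dense.* Let $F_n\subseteq D_n$ be discrete. By (F5), $F_n$ is nowhere dense. So a maximal cellular family $\mathcal C_n$ of boxes missing $F_n$ has dense union. Let $\xi=\xi((\mathcal C_n)_n)$. If $x\in F_n$, then $x\in D_n\setminus G_{\xi,n}$, and therefore $x(\xi)=p(\xi)$. Thus $\bigcup_nF_n$ lies in a proper closed subset of $P$. ∎

## 5. Strong limit exponents: a winning strategy

The next lemma adapts the Hajnal–Juhász partition proof of $|Y|\le2^{2^{s(Y)}}$ (see [3]) to handle many sets at once.

**Lemma 5.** *Let $\mu$ be infinite, $\nu=2^\mu$ and $\rho=(2^{2^\nu})^+$. If $S_i$ $(i<\mu)$ are subsets of a space $Y$, each of size at least $\rho$, then some discrete subset of $\bigcup_iS_i$ meets every $S_i$.*

**Proof.** For each $i$ choose distinct points $x^i_\alpha\in S_i$ $(\alpha<\rho)$. For $\alpha<\beta$ choose disjoint open sets $U^i_{\alpha\beta}\ni x^i_\alpha$ and $V^i_{\alpha\beta}\ni x^i_\beta$. Colour each triple $\alpha<\beta<\gamma$ by the pair
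$$\Big(\{(i,j):x^j_\gamma\in U^i_{\alpha\beta}\},\ \{(i,j):x^j_\alpha\in U^i_{\beta\gamma}\}\Big).$$
There are at most $\nu$ colours, so (F4) gives a homogeneous set of size $\nu^+$. In it choose $\alpha_i<\beta_i<\gamma_i$ $(i<\mu)$ with $\gamma_i<\alpha_j$ whenever $i<j$. Put
$$y_i=x^i_{\beta_i},\qquad W_i=V^i_{\alpha_i\beta_i}\cap U^i_{\beta_i\gamma_i}.$$
Then $y_i\in S_i\cap W_i$.

If $j\ne i$, then $\beta_j$ lies above $\gamma_i$ or below $\alpha_i$. Homogeneity in the first or second component, respectively, gives
$$y_j\in U^i_{\beta_i\gamma_i}\iff y_j\in U^i_{\alpha_i\beta_i}.$$
Since $U^i_{\alpha_i\beta_i}$ and $V^i_{\alpha_i\beta_i}$ are disjoint, $y_j\notin W_i$. So $\{y_i:i<\mu\}$ is discrete. ∎

**Proposition 6.** *Let $\kappa$ be a singular strong limit and let $P=\prod_{\xi<\kappa}X_\xi$, where $2\le|X_\xi|<\kappa$. Suppose there are pairwise disjoint sets $I_n\subseteq\kappa$ $(n<\omega)$ such that each $\prod_{\xi\in I_n}X_\xi$ has a cellular family of size $\theta=\operatorname{cf}\kappa$. Then $P$ is DH⁺-separable.*

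**Proof.** Every nonempty open $O\subseteq P$ has size at least $\kappa$. Since $\kappa$ is a strong limit, (F2) gives $|D\cap O|\ge\kappa$ for every dense $D$. Moreover, for infinite $\mu<\kappa$, the cardinal $\rho$ of Lemma 5 is below $\kappa$. Hence:

$(*)$ If $D$ is dense and $\mathcal O$ is a family of fewer than $\kappa$ nonempty open sets, then some discrete subset of $D\cap\bigcup\mathcal O$ meets every member of $\mathcal O$.

There are $\kappa$ boxes, so we can write the set of boxes as $\bigcup_{\alpha<\theta}\mathcal B_\alpha$ with $|\mathcal B_\alpha|<\kappa$. For each $n$, pull back a cellular family of size $\theta$ from $\prod_{\xi\in I_n}X_\xi$ to a cellular family $\{C_{n,\alpha}:\alpha<\theta\}$ in $P$.

Suppose One plays $D_n$. For each $\alpha<\theta$, Two uses $(*)$ to choose a discrete $F_{n,\alpha}\subseteq D_n\cap C_{n,\alpha}$ meeting every nonempty set $B\cap C_{n,\alpha}$ with $B\in\mathcal B_\alpha$. Two plays
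$$F_n=\bigcup_{\alpha<\theta}F_{n,\alpha}.$$
This set is discrete because the sets $C_{n,\alpha}$ $(\alpha<\theta)$ are open and pairwise disjoint.

Let $B$ be a box, say $B\in\mathcal B_\alpha$. For all but finitely many $n$, its support misses $I_n$. For these $n$ we have $B\cap C_{n,\alpha}\neq\emptyset$, so $F_n$ meets $B$. Thus Two wins. ∎

## 6. Proofs of the Main Theorem and the Corollary

**Proof of the Main Theorem.** Suppose first that $\kappa$ is not a strong limit. Choose $\lambda<\kappa$ with $2^\lambda\ge\kappa$. Since $d(X)<\kappa$, we may take $\lambda\ge d(X)$. Proposition 3 gives a dense subspace that is not d-separable. This proves the last assertion and shows that (1), (2) and (3) all fail.

Now let $\kappa$ be a strong limit and put $\theta=\operatorname{cf}\kappa$. By (F2), $|X|<\kappa$.

(2)⇒(1) is immediate.

(1)⇒(3). Suppose $X^\omega$ has no cellular family of size $\theta$. It has an infinite cellular family, so $\theta>\omega$. No finite power of $X$ has a cellular family of size $\theta$, so by (F3) neither does $X^\kappa$. By Proposition 4, $X^\kappa$ is not D-separable.

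(3)⇒(2). We have $\theta\le d(X^\omega)\le d(X)<\kappa$, so $\kappa$ is singular. Apply Proposition 6 with any pairwise disjoint countably infinite sets $I_n\subseteq\kappa$. ∎

**Proof of the Corollary.**

(a) A successor cardinal is not a strong limit. For optimality, $D(\lambda)$ has density $\lambda$, and $D(\lambda)^\kappa$ is D-separable for all $\kappa\le\lambda$ by [1].

(b) The space $X^\omega$ has an infinite cellular family. So every strong limit $\kappa>d(X)$ of countable cofinality satisfies (3).

(c) Here $X^\omega$ is separable. It therefore has an infinite cellular family but no uncountable one.

(d) The cube $2^{\beth_\omega}$ is DH⁺-separable by the Main Theorem. It is ccc, so a σ-disjoint π-base would be countable. But its π-weight is $\beth_\omega$. ∎

The same argument refutes the second, stronger part of the conjecture in [1], that $d\delta(K)=d\pi(K)$ for compact $K$. Let $\kappa$ be any uncountable strong limit of countable cofinality. Every dense subspace of $2^\kappa$ is d-separable, but no π-base is a union of fewer than $\kappa$ cellular families. In the notation of [1], $d\delta(2^\kappa)=\omega$ and $d\pi(2^\kappa)=\kappa$, so the gap can be arbitrarily large.

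## 7. An application to squares

**Theorem 7.** *There is a compact space $Y$ that is not D-separable but whose square is DH⁺-separable.*

**Proof.** We use Galvin's method [2] for making chain conditions fail in products. By (S1), after merging and renaming colours, there is a colouring $c:[\omega_2]^2\to[\omega]^{<\omega}$ with the property in (S1) for every colour in $[\omega]^{<\omega}$.

Let $K_{n,1}$ consist of all $H\subseteq\omega_2$ such that $n\in c(\xi,\eta)$ for all $\xi<\eta$ in $H$. Define $K_{n,0}$ in the same way with $n\notin c(\xi,\eta)$. These families are closed in $\mathcal P(\omega_2)$, are closed under subsets, and contain all singletons. Put
$$Z_n=K_{n,0}\oplus K_{n,1},\qquad \kappa=\beth_{\omega_2},\qquad Y=\prod_{n<\omega}Z_n\times2^\kappa .$$
The cardinal $\kappa$ is a singular strong limit of cofinality $\omega_2$, and $|Z_n|<\kappa$.

The sets $\{(H,H')\in K_{n,0}\times K_{n,1}:\xi\in H\cap H'\}$, for $\xi<\omega_2$, form a cellular family in $Z_n^2$. By Proposition 6, $Y^2\cong\prod_nZ_n^2\times2^\kappa$ is DH⁺-separable.

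By Proposition 4, it remains to show that $Y$ has no cellular family of size $\omega_2$. By (F3), it suffices to show this for each product $\prod_{n<m}K_{n,e_n}$ with $m<\omega$ and $e_n\in\{0,1\}$.

Take nonempty open sets $O_\alpha$ $(\alpha<\omega_2)$ in such a product. After shrinking them, we may assume that
$$O_\alpha=\{(H_n)_{n<m}:H_n\cap s_\alpha=H_n^\alpha\text{ for all }n<m\},$$
where $s_\alpha\ni\alpha$ is finite and $H^\alpha_n\in K_{n,e_n}$ is a subset of $s_\alpha$. Thin out so that the $s_\alpha$ form a Δ-system with root $r$, each $s_\alpha\setminus r$ is nonempty, and each $H_n^\alpha\cap r$ is independent of $\alpha$.

Choose $\alpha\ne\alpha'$ such that $c$ is constantly $\{n<m:e_n=1\}$ on $(s_\alpha\setminus r)\times(s_{\alpha'}\setminus r)$. Then $H^\alpha_n\cup H^{\alpha'}_n\in K_{n,e_n}$ for every $n<m$, and the point $(H^\alpha_n\cup H^{\alpha'}_n)_{n<m}$ lies in $O_\alpha\cap O_{\alpha'}$. ∎
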